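\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{^{\top}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ent}{\mathrm{Ent}}

\title{The cost of noisy observations in the control of degenerate diffusions:
a separation principle with sharp rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much is lost when a diffusion is controlled from noisy
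observations instead of its state. The data are only Lipschitz, the control may
act on the volatility, and no ellipticity is assumed. If the state is observed in
white noise of intensity $\eps$, the loss is at most of order $\eps^{1/2}$. If the
state is a chain of $r$ integrators observed through its first component, the order
is $\eps^{1/(2r)}$. If the controller has an arbitrary non-anticipating estimate
of the state with mean square error $\delta^2$, the order is $\delta^{1/2}$. All
these exponents are optimal. They are attained by a finite dimensional controller,
which applies the full information feedback to a randomized observer and restarts
this observer when a regret statistic becomes large.
\end{abstract}

\section{Introduction}

Consider the stochastic control problem
\begin{equation}\label{V}
V=\sup_\alpha J(\alpha),\qquad
J(\alpha)=\E\Big[\int_0^T f(X_t,\alpha_t)\,dt+g(X_T)\Big],
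\end{equation}
for the diffusion in $\R^d$
\begin{equation}\label{X}
dX_t=b(X_t,\alpha_t)\,dt+\sigma(X_t,\alpha_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
where $\alpha$ is any non-anticipating process with values in a compact set $A$.
Suppose now that the controller does not see $X$, but only
\begin{equation}\label{Y}
dY_t=\big(H(X_t)+e_t\big)\,dt+\eps\,dB_t,\qquad Y_0=0 .
\end{equation}
Here $B$ is a Brownian motion independent of $W$. The process $e$ is a further
measurement error, known only to be non-anticipating and to satisfy
$\E\int_0^T|e_t|^2dt\le\delta^2$. The case $\delta=0$ is the classical partially
observed problem with small observation noise. The case $\eps=0$, $H(x)=x$ covers
any sensor combined with any state estimator $\hat X=X+e$. We ask how far below
$V$ the best attainable reward lies.

For linear Gaussian models, the separation theorem reduces this question to a
finite dimensional one \cite{Won,GL}, and the small noise limit is described in
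\cite{KS}. In general the state of the partially observed problem is a conditional
law \cite{FP,Ben}; see \cite{PY,DPY} for discrete approximations at a fixed noise
level, and \cite{SWXX} for the linear quadratic case with controlled volatility.
Nonlinear filters have finite dimensional approximations as $\eps\to0$
\cite{KBS,Pic}, and these were used in \cite{HZ,Zha} to build nearly optimal
controls for particular classes of models. For deterministic systems, high gain
observers recover the performance of a smooth state feedback \cite{AK}. We know of
no result that gives the order of the loss for \eqref{V}--\eqref{Y} when $\sigma$
is controlled and may degenerate.

The difficulty is that the value function is only Lipschitz, while the optimal
action depends on its second derivative. Inserting an accurate estimate in the
optimal feedback can then fail completely. For $dX=\alpha\,dW$, $A=\{0,1\}$, $f=0$
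and $g(x)=(1-|x|)^+$, it is optimal to diffuse until $X$ hits $0$ and then to stop.
Applied to an estimate that is almost never exactly $0$, this rule never stops.

We prove that, for Lipschitz data, a suitable output feedback achieves
\begin{equation}\label{rate}
V-J(\alpha)\le C(\eps+\delta)^{1/(2r)},
\end{equation}
and that the exponent is optimal in both $\eps$ and $\delta$ (Theorems
\ref{thm:main} and \ref{thm:lower}). Here $r=1$ if $H$ has a smooth left inverse,
and $r$ is the length of the chain if $X$ is a chain of integrators of which only
the first is observed. For example, $r=2$ when the position of a mechanical system
is measured but its velocity is not. In particular, \emph{any estimator with mean
square error $\delta^2$ is enough to control within $C\sqrt\delta$ of the full
information optimum}.

The closest general bound that we know is that of \cite{BMNO}, for certainty
equivalent policies in discrete time. It has order $n\eta$, where $n$ is the number
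of steps and $\eta$ bounds the conditional estimation error uniformly over all
observation histories. Combined with the time discretization error $n^{-1/4}$ of
\cite{JPR}, it would give $\eta^{1/5}$. For $r=1$ and $\eta$ of order $\sqrt\eps$
this is $\eps^{1/10}$, against $\eps^{1/2}$ in \eqref{rate}. Our bound also needs
no uniformity over histories.

The controller works with a time step $h$ of order $(\eps+\delta)^{1/r}$. Let
$\hat a_j$ be the optimal feedback of the fully observed Euler scheme. A weighted
average of $dY$ over the last step gives a measurement $M_{j+1}$ of the state. Up to
a truncation of $b$, the action $a_j$ and an auxiliary state $Z_j$ are given by
\begin{equation}\label{introguide}
\left\{
\begin{aligned}
a_j&=\hat a_j(Z_j),\\
Z_{j+1}&=Z_j+h\,b(Z_j,a_j)+\sigma(Z_j,a_j)
\Big[\Gamma_j\big(M_{j+1}-Z_j-h\,b(Z_j,a_j)\big)+\sqrt h\,\Sigma_j\beta_{j+1}\Big],
\end{aligned}\right.
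\end{equation}
where $\Gamma_j,\Sigma_j$ are explicit matrices and the $\beta_j$ are Gaussian
vectors drawn by the controller. Following Krasovskii and Subbotin \cite{KSu}, who
used auxiliary states to protect deterministic strategies from measurement errors,
we call $Z$ a guide.

The analysis has three parts. First, we construct a nonnegative regret function
$G_j(x,a)$ whose sum along a trajectory bounds the loss. The construction is a
variant of Krylov's method of shaking the coefficients \cite{Kr99,Kr00}. We use a
heavy tailed mollifier, so that $G_j$ satisfies a Harnack inequality: moving $x$ by
$\sqrt h$ changes it by a bounded \emph{factor}.

Second, $\Gamma_j$ and $\Sigma_j$ are chosen so that, in an idealized model, the
guide has exactly the law of the optimally controlled Euler scheme and $X-Z$ is a
Gaussian vector of size $\sqrt h$ independent of it. This is an intertwining in the
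sense of \cite{RP}. For uncontrolled linear Gaussian signals, causal filters whose
output has the law of the signal were studied in \cite{FMM}. In the true model the
identity fails, but we show that it is restored by a change of measure of bounded
relative entropy. Hence the regret is $O(\sqrt h)$ with probability bounded away
from zero.

Third, the controller monitors its regret and restarts the guide when the regret
exceeds a multiple of $\sqrt h$. The expected number of restarts is bounded, which
gives \eqref{rate}.

Section 2 treats the fully observed problem and its Euler scheme. Section 3
introduces the regret function. Section 4 defines the controller and bounds its
loss in a discrete time model. Section 5 deduces \eqref{rate} and proves its
optimality.

\section{The fully observed problem and its Euler scheme}

Let $A$ be a compact metric space. The supremum in \eqref{V} is over all filtered
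probability spaces carrying a $d$-dimensional Brownian motion $W$, and over all
progressively measurable $A$-valued processes $\alpha$. Matrices carry the
Frobenius norm. The following assumption holds throughout.

\medskip\noindent\textbf{(H1)} The functions $b,\sigma,f$ are continuous, and there
is $K\ge1$ such that, for all $x,x'\in\R^d$ and $a\in A$,
\begin{gather*}
|b(x,a)-b(x',a)|+|\sigma(x,a)-\sigma(x',a)|+|f(x,a)-f(x',a)|+|g(x)-g(x')|\le K|x-x'|,\\
|b(0,a)|+|f(0,a)|+|\sigma(x,a)|\le K .
\end{gather*}

We write $C$ for constants that depend only on $K,T,d,|x_0|$ and on the constants
in later assumptions. Fix $n$ with $h=T/n\le1$, and set
\[
t_j=jh,\qquad \ell=\sqrt h .
\]
Uniformly in the control, we have the usual estimates
\begin{equation}\label{moments}
\E\sup_{t\le T}|X_t|^4\le C,\qquad
\E\sup_{t_j\le t\le t_{j+1}}|X_t-X_{t_j}|^4\le Ch^2 .
\end{equation}
Let $\Pi$ be the projection on the centered ball of radius $1/\ell$, and put
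$b_h(x,a)=b(\Pi x,a)$, $f_h(x,a)=f(\Pi x,a)$. These functions are $K$-Lipschitz in
$x$, and
\begin{equation}\label{trunc}
|b_h|+|f_h|\le 2K/\ell,\qquad |b-b_h|+|f-f_h|\le K\ell|x|^2 .
\end{equation}
With $\gamma$ a standard Gaussian vector in $\R^d$, let
$S(x,a)=h\,b_h(x,a)+\ell\,\sigma(x,a)\gamma$. The Euler scheme is
\begin{equation}\label{DP}
v_n=g,\qquad v_j(x)=\max_{a\in A}\big\{h f_h(x,a)+\E\, v_{j+1}(x+S(x,a))\big\}.
\end{equation}
We fix Borel maximizers $\hat a_j(x)$.

For a square integrable random vector $\zeta$, define the seminorm $[\zeta]$ by
\[
[\zeta]^2=\E|\zeta|^2+h^{-1}|\E\zeta|^2 .
\]
Young's inequality and (H1) give, for $x,y,z\in\R^d$,
\begin{equation}\label{semi}
\E|y+\zeta|^2\le(1+h)|y|^2+[\zeta]^2,\qquad
[S(x,a)-S(z,a)]^2\le Ch|x-z|^2 .
\end{equation}
By \eqref{semi} and backward induction, the $v_j$ are $C$-Lipschitz. By
\eqref{trunc} and \eqref{DP}, $|v_j-v_{j+1}|\le C\ell$.

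The inf-convolution of $v_j$ is almost a supersolution of \eqref{DP}, even when the
coefficients are frozen at another point and the step is perturbed.

\begin{lemma}\label{lem:shake}
The functions $u_j(w)=\min_y\{v_j(y)+|w-y|^2/\ell\}$ are $C$-Lipschitz and satisfy
$|u_j-v_j|\le C\ell$. There is a constant $C_1$ such that, for $j<n$,
$w,z\in\R^d$, $a\in A$, and every square integrable $\zeta$, possibly dependent on
$\gamma$,
\begin{equation}\label{shake}
\E\,u_{j+1}\big(w+S(z,a)+\zeta\big)+hf_h(z,a)\le u_j(w)
+C_1\Big(h\ell+\frac{h|w-z|^2}{\ell}+\frac{[\zeta]^2}{\ell}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $y$ attain the minimum defining $u_j(w)$. Then
$|w-y|^2/\ell\le v_j(w)-v_j(y)\le C|w-y|$, so $|w-y|\le C\ell$ and
$|u_j-v_j|\le C\ell$. The Lipschitz bound is inherited from $v_j$. Put
$\zeta'=S(z,a)-S(y,a)+\zeta$. By the definition of $u_{j+1}$,
\[
u_{j+1}\big(w+S(z,a)+\zeta\big)\le v_{j+1}\big(y+S(y,a)\big)+|w-y+\zeta'|^2/\ell .
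\]
By \eqref{DP}, the first term on the right has expectation at most
$v_j(y)-hf_h(y,a)$. By \eqref{semi},
\[
\E|w-y+\zeta'|^2\le|w-y|^2+Ch\ell^2+Ch|w-z|^2+2[\zeta]^2 .
\]
Finally, $|f_h(z,a)-f_h(y,a)|\le C(\ell+|w-z|^2/\ell)$. Adding these bounds gives
\eqref{shake}.
\end{proof}

We need the time discretization error with exponent $1/2$. The exponents $1/6$ and
$1/4$ of \cite{Kr99,JPR} come from a Taylor expansion of the mollified scheme. We
avoid this expansion by dividing the mollifier by the symbol of the scheme.

\begin{proposition}\label{prop:euler}
We have $V\le v_0(x_0)+C\ell$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} \emph{A mollifier.} Write $\langle y\rangle=(1+|y|^2)^{1/2}$. On
$\R^{1+d}$, let $\psi$ be a Schwartz probability density with compactly supported
Fourier transform, and let $\omega$ be the probability density proportional to
$\langle y\rangle^{-d-4}$. The density $\varrho=\psi*\omega$ has a finite second
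moment. Take a Schwartz function $\psi_1$ with $\hat\psi_1=1$ on the support of
$\hat\psi$. Peetre's inequality
$\langle y\rangle\le\sqrt2\,\langle y-y'\rangle\langle y'\rangle$ gives
$|\partial_i\psi_1|*\omega\le C_0\,\omega$, hence
$|\partial_i\psi_1|*\varrho\le C_0\varrho$. On $\varrho$ and its derivatives,
$\partial_i$ acts as convolution by $\partial_i\psi_1$. By induction,
\begin{equation}\label{bern}
|\partial^{\mathbf k}\varrho|\le C_0^{|\mathbf k|}\varrho
\qquad\text{for every multi-index }\mathbf k .
\end{equation}
For $m\ge1$ let
$\varrho_m(s,y)=(mh)^{-1}(m\ell)^{-d}\varrho\big(s/(mh),y/(m\ell)\big)$.

\smallskip\noindent\textbf{Step 2.} \emph{Division by the scheme.} Fix $(x,a)$ and
consider the constant coefficient operators
\[
\Lc=h\partial_t+h\,b_h(x,a)\cdot D+\tfrac h2\,\mathrm{tr}\big(\sigma\sigma\tp(x,a)D^2\big),
\qquad \mathcal T\varphi(t,w)=\E\,\varphi(t+h,w+S(x,a)).
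\]
If $\varsigma$ is the Fourier symbol of $\Lc$, that of $\mathcal T$ is
$\exp\varsigma$. By \eqref{trunc}, $\Lc$ is a polynomial in $h\partial_t$ and
$\ell D$ with bounded coefficients and no constant term. By \eqref{bern}, we can
thus fix $m$, independent of $x,a,h$, such that
$|\Lc^i\varrho_m|\le2^{-i}\varrho_m$ for all $i\ge1$, and $|\varsigma|\le1$ on the
support of $\hat\varrho_m$.

Write $z/(\exp z-1)=\sum_{i\ge0}c_iz^i$ for $|z|<2\pi$. Here $c_0=1$ and
$|c_i|\le1/2$ for $i\ge1$. Therefore
$\tilde\varrho=\sum_ic_i\Lc^i\varrho_m$ is a probability density, and
\begin{equation}\label{deconv}
0\le\tilde\varrho\le2\varrho_m,\qquad (\mathcal T-I)\tilde\varrho=\Lc\varrho_m,
\end{equation}
the identity following by Fourier transform.

\smallskip\noindent\textbf{Step 3.} \emph{Verification.} Set $u(t,\cdot)=u_j$ on
$[t_j,t_{j+1})$ for $0\le j<n$, with $u=u_0$ for $t<0$ and $u=u_n$ for $t\ge T$.
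Then $|u(t,w)-u(t',w')|\le C(\ell+|t-t'|/\ell+|w-w'|)$. So the smooth function
$\Phi=u*\varrho_m$, which does not depend on $(x,a)$, satisfies
$|\Phi-u|\le C\ell$ and $|D\Phi|\le C$. By \eqref{shake} for $t\in[0,T)$, and by
\eqref{trunc} and the Lipschitz bound for other $t$,
\[
(\mathcal T-I)u(t,w)+hf_h(x,a)\le Ch\big(\ell+|w-x|^2/\ell\big)+C\ell\,\one_{t\notin[0,T)} .
\]
By \eqref{deconv}, $\Lc\Phi=((\mathcal T-I)u)*\tilde\varrho$. Evaluating at $(t,x)$
gives
\[
h^{-1}\Lc\Phi(t,x)+f_h(x,a)\le C\ell+\frac C\ell\,\pi(t),\qquad
\pi(t)=\int\one_{t-s\notin[0,T)}\,\varrho_m(s,y)\,ds\,dy .
\]
Moreover $\int_0^T\pi(t)\,dt\le\int|s|\varrho_m(s,y)\,ds\,dy\le Ch$. Since $(x,a)$
was arbitrary, we may apply It\^o's formula to $\Phi(t,X_t)$ under any control.
Using \eqref{trunc} and \eqref{moments} to replace $b,f$ by $b_h,f_h$, we obtain
$J(\alpha)\le\Phi(0,x_0)+C\ell\le v_0(x_0)+C\ell$.
\end{proof}

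\section{The regret function}

Let $q=d+3$, and let $\rho$ be the probability density on $\R^d$ proportional to
$\langle y/\ell\rangle^{-q}$. The number $m_2=\ell^{-2}\int|y|^2\rho(y)\,dy$ is
finite and depends only on $d$. The functions $\phi_j=u_j*\rho$ satisfy
\begin{equation}\label{phi}
|\phi_j-v_j|\le C\ell,\qquad|D\phi_j|\le C,\qquad|D^2\phi_j|\le C/\ell .
\end{equation}
With $C_2=1+C_1(1+m_2)$, define for $j<n$ the regret of action $a$ at $x$:
\[
G_j(x,a)=\phi_j(x)-\E\,\phi_{j+1}(x+S(x,a))-hf_h(x,a)+C_2h\ell .
\]

\begin{lemma}\label{lem:regret}
For all $j<n$, $x,z\in\R^d$ and $a\in A$, the following hold.
\begin{enumerate}
\item[(i)] $h\ell\le G_j(x,a)\le C\ell$.
\item[(ii)] $G_j(x,a)\le C\big\langle (x-z)/\ell\big\rangle^{q}\,G_j(z,a)$.
\item[(iii)] For every square integrable $\xi$, possibly dependent on $\gamma$,
\[
\phi_j(x)-\E\,\phi_{j+1}\big(x+S(x,a)+\xi\big)-hf_h(x,a)\le C\,G_j(x,a)+C[\xi]^2/\ell .
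\]
\item[(iv)] Let $(Z_i)_{j\le i\le n}$ be the Markov chain started from $z$ whose
$i$-th step from $y$ has the law of $S(y,\hat a_i(y))$. Then
$\E\sum_{i=j}^{n-1}G_i(Z_i,\hat a_i(Z_i))\le C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j,z,a$. By \eqref{shake}, the function
\[
\mathcal D(w)=u_j(w)-\E\,u_{j+1}(w+S(z,a))-hf_h(z,a)+C_1h\big(\ell+|w-z|^2/\ell\big)
\]
is nonnegative, and $G_j(z,a)=\mathcal D*\rho(z)+h\ell$. This gives the lower bound
in (i). The upper bound follows from \eqref{phi}, \eqref{trunc} and
$|v_j-v_{j+1}|\le C\ell$.

Now fix $x$ as well. Put $\varpi=\langle(x-z)/\ell\rangle$ and
\[
\Delta(\zeta)=\phi_j(x)-\E\,\phi_{j+1}\big(x+S(z,a)+\zeta\big)-hf_h(z,a).
\]
By Peetre's inequality, $\rho(x-w)\le C\varpi^q\rho(z-w)$. As $\mathcal D\ge0$,
\[
\Delta(0)\le\mathcal D*\rho(x)\le C\varpi^qG_j(z,a).
\]
Averaging \eqref{shake} against $\rho(x-w)\,dw$, and using the Hessian bound in
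\eqref{phi}, we get
\[
\Delta(-\zeta)\ge-C\big(h\ell\varpi^2+[\zeta]^2/\ell\big),\qquad
\Delta(\zeta)+\Delta(-\zeta)\le2\Delta(0)+C\,\E|\zeta|^2/\ell .
\]
Since $h\ell\le G_j(z,a)$, these three inequalities imply
\[
\Delta(\zeta)\le C\varpi^qG_j(z,a)+C[\zeta]^2/\ell .
\]
The choice $z=x$, $\zeta=\xi$ proves (iii). For (ii), take $\zeta=S(x,a)-S(z,a)$.
Then $[\zeta]^2/\ell\le Ch\ell\varpi^2$ by \eqref{semi}, and
$h|f_h(x,a)-f_h(z,a)|\le Kh\ell\varpi$.

In (iv) the sum telescopes, and its expectation is
\[
\phi_j(z)-\E\Big[\phi_n(Z_n)+\sum_{i=j}^{n-1}hf_h(Z_i,\hat a_i(Z_i))\Big]+(n-j)C_2h\ell .
\]
With $g$ in place of $\phi_n$, the expectation displayed here equals $v_j(z)$. We
conclude by \eqref{phi}.
\end{proof}

\section{Control with a randomized guide}\label{sec:guide}

\subsection{The sampled model and the controller}

We are given $\sigma$-fields $\Fc_j\subset\Fc_{j+1}^-\subset\Fc_{j+1}$, and write
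$\E_j$ and $[\,\cdot\,]_j$ for the expectation and the seminorm conditional on
$\Fc_j$. With $X_0=x_0$ and $\Fc_j$-measurable actions $a_j$, the state and its
measurement are
\begin{align}
X_{j+1}&=X_j+h\,b_h(X_j,a_j)+\ell\,\sigma(X_j,a_j)\gamma_{j+1}+\xi_{j+1},\label{dX}\\
M_{j+1}&=X_{j+1}+\ell\,\tau(X_j,a_j)\nu_{j+1}+\eta_{j+1}.\label{dM}
\end{align}
We assume the following.
\begin{itemize}
\item The pair $(\gamma_{j+1},\nu_{j+1})$ is standard Gaussian in
$\R^d\times\R^{d'}$, is $\Fc_{j+1}^-$-measurable, and is independent of $\Fc_j$.
\item The errors $\xi_{j+1},\eta_{j+1}$ are square integrable and
$\Fc_{j+1}^-$-measurable, and are otherwise arbitrary.
\item The controller draws a standard Gaussian vector $\beta_{j+1}$ in $\R^d$,
which is $\Fc_{j+1}$-measurable and independent of $\Fc_{j+1}^-$.
\item The Borel matrix function $\tau$ is known to the controller. It is bounded by
$K_1$ and $K_1$-Lipschitz in $x$, where $K_1\ge K$.
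\end{itemize}
In this section $C$ may also depend on $K_1$ and $d'$. The errors are measured by
\[
\chi_j=h^{-1}\big([\xi_{j+1}]_j^2+\E_j|\eta_{j+1}|^2\big),\qquad
\mathcal E=\E\sum_{j<n}\chi_j .
\]

Let $\Lambda=4K_1^2$, and define the following functions of $(z,a)$:
\[
\Gamma=\sigma\tp(\Lambda I+\sigma\sigma\tp)^{-1},\qquad
\Sigma=\big(I-\Gamma(\Lambda I+\sigma\sigma\tp+\tau\tau\tp)\Gamma\tp\big)^{1/2}.
\]
Since $\Gamma=(\Lambda I+\sigma\tp\sigma)^{-1}\sigma\tp$, we have
\begin{equation}\label{gain}
|\Gamma y|\le|\sigma\tp y|/\Lambda\qquad(y\in\R^d).
\end{equation}
So the matrix subtracted from $I$ has operator norm at most
$6K_1^4/\Lambda^2=3/8$. Hence $\Sigma$ is well defined, and $\Sigma^{-1}$ has
operator norm at most $2$.

The controller works in \emph{rounds}, the first of which starts at index $0$. It
depends on a threshold $R$, fixed in Lemma \ref{lem:round}. A round starting at
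index $s<n$ runs as follows.
\begin{enumerate}
\item At index $s$, use a fixed action. Then set $Z_{s+1}=M_{s+1}$.
\item For $j>s$, use $a_j=\hat a_j(Z_j)$. With
$b_j,\sigma_j,\tau_j,\Gamma_j,\Sigma_j$ the values of
$b_h,\sigma,\tau,\Gamma,\Sigma$ at $(Z_j,a_j)$, set
\begin{equation}\label{guide}
\hat\gamma_{j+1}=\Gamma_j\,\frac{M_{j+1}-Z_j-hb_j}{\ell}+\Sigma_j\beta_{j+1},
\qquad Z_{j+1}=Z_j+hb_j+\ell\,\sigma_j\hat\gamma_{j+1}.
\end{equation}
\item The round ends at the first index $s'$ such that $s'=n$ or
\begin{equation}\label{alarm}
\sum_{s<j<s'}G_j(M_{j+1},a_j)>R\ell .
\end{equation}
If $s'<n$, a new round starts at $s'$.
\end{enumerate}
The controller stores only the guide and the running sum in \eqref{alarm}. It needs
no information on $\xi$ and $\eta$.

\subsection{Error estimate for the controller}

\begin{theorem}\label{thm:discrete}
There are constants $R$ and $C$, independent of $h$ and of the errors, such that the
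controller satisfies
\[
\E\Big[\sum_{j<n}hf_h(X_j,a_j)+g(X_n)\Big]\ge v_0(x_0)-C\ell\,(1+\mathcal E).
\]
\end{theorem}

The proof compares each round with an ideal system. Fix $s$ and an input
\[
\mathcal I=\big(z,o,(\tilde\gamma_j,\nu_j,\tilde\beta_j)_{s+2\le j\le n}\big).
\]
Start from $Z^0_{s+1}=z$, $O^0_{s+1}=o$. With all coefficients evaluated at
$(Z^0_j,\hat a_j(Z^0_j))$, set
\begin{equation}\label{ideal}
\left\{
\begin{aligned}
\hat\gamma^0_{j+1}&=\Gamma\big(O^0_j+\sigma\tilde\gamma_{j+1}+\tau\nu_{j+1}\big)+\Sigma\tilde\beta_{j+1},\\
Z^0_{j+1}&=Z^0_j+hb_h+\ell\,\sigma\hat\gamma^0_{j+1},\\
O^0_{j+1}&=O^0_j+\sigma\big(\tilde\gamma_{j+1}-\hat\gamma^0_{j+1}\big).
\end{aligned}\right.
\end{equation}

\begin{lemma}\label{lem:ideal}
Let $\Q$ be a law under which all components of $\mathcal I$ are independent,
$o\sim N(0,\Lambda I)$, and the $\tilde\gamma_j,\nu_j,\tilde\beta_j$ are standard
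Gaussian. Then, given $z$, the process $Z^0$ is the chain of Lemma
\ref{lem:regret}(iv). For each $j$, $O^0_j$ has law $N(0,\Lambda I)$ and is
independent of $Z^0_j$.
\end{lemma}

\begin{proof}
Let $\mathcal G_j$ be generated by $z$ and the $\hat\gamma^0_i$, $i\le j$. Suppose
that $O^0_j$ is $N(0,\Lambda I)$ and independent of $\mathcal G_j$, which is true
for $j=s+1$. Given $\mathcal G_j$, the coefficients in \eqref{ideal} are constant,
and $U=O^0_j+\sigma\tilde\gamma_{j+1}$ and $\hat\gamma^0_{j+1}$ are jointly centered
Gaussian. By the definitions of $\Gamma$ and $\Sigma$,
\[
\mathrm{Cov}(U)=\Lambda I+\sigma\sigma\tp,\qquad
\mathrm{Cov}(\hat\gamma^0_{j+1})=I,\qquad
\mathrm{Cov}(U,\hat\gamma^0_{j+1})=(\Lambda I+\sigma\sigma\tp)\Gamma\tp=\sigma .
\]
So $O^0_{j+1}=U-\sigma\hat\gamma^0_{j+1}$ has covariance $\Lambda I$ and is
uncorrelated with $\hat\gamma^0_{j+1}$. The conditional law of
$(\hat\gamma^0_{j+1},O^0_{j+1})$ is therefore $N(0,I)\otimes N(0,\Lambda I)$. The
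lemma follows by induction.
\end{proof}

We use the chain rule and the convexity of relative entropy, and the inequality
\begin{equation}\label{DV}
\int\varphi\,dP\le\Ent(P|Q)+\log\int\exp(\varphi)\,dQ ;
\end{equation}
see \cite{DE}. With $\varphi=\one_{\mathcal A}\log(1/Q(\mathcal A))$ it gives
\begin{equation}\label{DVevent}
P(\mathcal A)\log\big(1/Q(\mathcal A)\big)\le\Ent(P|Q)+\log2 .
\end{equation}

\begin{lemma}\label{lem:round}
The constant $R$ can be chosen so that the following holds. Let $\Omega_0\in\Fc_s$
be an event of positive probability on which a round starts at the deterministic
index $s$, and let $s'$ be the end of this round. Then
\[
\P(s'<n\mid\Omega_0)\le\frac{1+\bar\chi}2,\qquad\text{where }\
\bar\chi=\E\Big[\sum_{s\le j<s'}\chi_j\ \Big|\ \Omega_0\Big].
\]
\end{lemma}

\begin{proof}
We may assume $s+1<n$. Replace $\P$ by $\P(\cdot\mid\Omega_0)$, which preserves the
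assumptions on the model after index $s$. Enlarge the space with a vector
$o\sim N(0,\Lambda I)$ independent of everything else, and add it to the
$\sigma$-fields from $\Fc_{s+1}$ on. Note that $s'$ is a stopping time.

\smallskip\noindent\textbf{Step 1.} \emph{The round is an ideal system with shifted
noises.} Let $O_j=(X_j-Z_j)/\ell$ for $s<j\le s'$, and $F_{s+1}=O_{s+1}-o$. By
\eqref{dM},
\begin{equation}\label{init}
\E|F_{s+1}|^2\le C(1+\E\chi_s).
\end{equation}
For $s<j<s'$ define
\begin{align*}
D_{j+1}&=\ell\big(b_h(X_j,a_j)-b_j\big)+\big(\sigma(X_j,a_j)-\sigma_j\big)\gamma_{j+1}+\xi_{j+1}/\ell,\\
D'_{j+1}&=\big(\tau(X_j,a_j)-\tau_j\big)\nu_{j+1}+\eta_{j+1}/\ell,\\
\mu_j&=\sigma_j\tp F_j/\Lambda,\qquad
F_{j+1}=F_j-\sigma_j\mu_j+D_{j+1},\qquad
\mu'_j=\Sigma_j^{-1}\Gamma_j\big(F_{j+1}+D'_{j+1}\big).
\end{align*}
For $j\ge s'$ let $D_{j+1},D'_{j+1},\mu_j,\mu'_j$ vanish and $F_{j+1}=F_j$. Thus
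$\mu_j$ is $\Fc_j$-measurable and $\mu'_j$ is $\Fc_{j+1}^-$-measurable. Run the
ideal system \eqref{ideal} with $z=Z_{s+1}$, the above $o$ and $\nu_j$, and
\[
\tilde\gamma_{j+1}=\gamma_{j+1}+\mu_j,\qquad\tilde\beta_{j+1}=\beta_{j+1}+\mu'_j .
\]
We claim that $Z_j=Z^0_j$ and $O_j=O^0_j+F_j$ for $s<j\le s'$. This holds for
$j=s+1$. If it holds at some $j<s'$, then \eqref{dX} and \eqref{dM} give
\begin{align}
(X_{j+1}-Z_j-hb_j)/\ell&=O^0_j+\sigma_j\tilde\gamma_{j+1}+F_{j+1},\nonumber\\
(M_{j+1}-Z_j-hb_j)/\ell&=O^0_j+\sigma_j\tilde\gamma_{j+1}+\tau_j\nu_{j+1}+F_{j+1}+D'_{j+1}.
\label{resid}
\end{align}
The second line and \eqref{guide} show that
$\hat\gamma_{j+1}=\hat\gamma^0_{j+1}$, so $Z_{j+1}=Z^0_{j+1}$. The first line then
shows that $O_{j+1}=O^0_{j+1}+F_{j+1}$. The claim follows.

\smallskip\noindent\textbf{Step 2.} \emph{The shifts have bounded entropy.} Let $\Q$
be as in Lemma \ref{lem:ideal}, with $z$ distributed as $Z_{s+1}$. Given $\Fc_j$,
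the pair $(\tilde\gamma_{j+1},\nu_{j+1})$ has law $N((\mu_j,0),I)$. Given
$\Fc_{j+1}^-$, the vector $\tilde\beta_{j+1}$ has law $N(\mu'_j,I)$. By the chain
rule and convexity, the law of the input up to index $k$ has relative entropy at
most
\[
\mathcal H_k=\frac12\,\E\sum_{s<j<k}\big(|\mu_j|^2+|\mu'_j|^2\big)
\]
with respect to the corresponding marginal of $\Q$. Lemma \ref{lem:ideal} and
\eqref{DV}, with $\varphi=|O^0_j|^2/(4\Lambda)$, give
\begin{equation}\label{Obound}
\E|O^0_j|^2\le C(1+\mathcal H_j).
\end{equation}

Put $\kappa_j=\one_{j<s'}\big(h|O_j|^2+\chi_j\big)$. By the Lipschitz conditions,
\begin{equation}\label{Dbound}
[D_{j+1}]_j^2+\E_j|D'_{j+1}|^2\le C\kappa_j .
\end{equation}
For $j<s'$ we have $F_j\cdot\sigma_j\mu_j=\Lambda|\mu_j|^2$ and
$|\sigma_j\mu_j|^2\le\Lambda|\mu_j|^2$, so
$|F_j-\sigma_j\mu_j|^2\le|F_j|^2-\Lambda|\mu_j|^2$. With \eqref{semi} and
\eqref{Dbound}, this yields for all $s<j<n$
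\begin{equation}\label{energy}
\E_j|F_{j+1}|^2\le(1+h)|F_j|^2-\Lambda|\mu_j|^2+C\kappa_j .
\end{equation}
By \eqref{gain}, $|\Gamma_jF_j|\le|\mu_j|$. So the guide feels $F_j$ only through
the quantity dissipated in \eqref{energy}:
$|\mu'_j|\le C(|\mu_j|+|D_{j+1}|+|D'_{j+1}|)$. Consequently
\[
\mathcal H_{j+1}-\mathcal H_j\le C_3\big(\E|\mu_j|^2+\E\kappa_j\big)
\]
for a constant $C_3$. Let $y_j=\E|F_j|^2+(\Lambda/C_3)\mathcal H_j$. By
\eqref{energy}, Step 1 and \eqref{Obound},
\[
y_{j+1}\le(1+h)y_j+C\,\E\kappa_j,\qquad
\E\kappa_j\le Ch(1+y_j)+\E[\one_{j<s'}\chi_j].
\]
Gronwall's lemma and \eqref{init} now give
\begin{equation}\label{gron}
\max_j\E|F_j|^2+\mathcal H_n+\E\sum_{s<j<n}\kappa_j\le C(1+\bar\chi).
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{Probability of a restart.} Let $R_1\ge1$,
and let $\mathcal B$ be the event that some $|F_j|$ or $|D'_j|$ exceeds $R_1$. Stop
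\eqref{energy} at the first index where $|F_j|>R_1$, and apply Markov's inequality
to $\sum_j|D'_j|^2$. By \eqref{Dbound} and \eqref{gron},
\[
\P(\mathcal B)\le C(1+\bar\chi)/R_1^2 .
\]
Fix $R_1$ so that this is at most $(1+\bar\chi)/4$. Outside $\mathcal B$,
\eqref{resid}, \eqref{trunc} and Lemma \ref{lem:regret}(ii) show that the sum in
\eqref{alarm} is at most $CR_1^q\,\mathcal S$, where
\[
\mathcal S=\sum_{s<j<n}\big(1+|O^0_j|+|\tilde\gamma_{j+1}|+|\nu_{j+1}|\big)^q\,
G_j\big(Z^0_j,\hat a_j(Z^0_j)\big)
\]
is a function of the input $\mathcal I$. Under $\Q$, the first factor of each term
has bounded expectation and is independent of the second, by Lemma \ref{lem:ideal}.
Hence $\E^\Q\mathcal S\le C\ell$ by Lemma \ref{lem:regret}(iv).

It follows that $\{s'<n\}\setminus\mathcal B$ is contained in
$\{\mathcal I\in\mathcal A\}$ for a set $\mathcal A$ with
$\Q(\mathcal A)\le C_4/R$, where $C_4$ does not depend on $R$. By \eqref{DVevent}
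and \eqref{gron}, for $R>C_4$,
\[
\P(\mathcal I\in\mathcal A)\le\frac{C(1+\bar\chi)}{\log(R/C_4)} .
\]
None of the constants depends on $R$. For $R$ large, this bound is also at most
$(1+\bar\chi)/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:discrete}]
Let $N\le n$ be the number of rounds. Apply Lemma \ref{lem:round} to the events
$\{\text{round }i\text{ starts at }s\}$ and sum over $i$ and $s$. The rounds
partition $\{0,\dots,n-1\}$, so we get $\E N-1\le(\E N+\mathcal E)/2$, that is,
$\E N\le2+\mathcal E$. By \eqref{alarm} and Lemma \ref{lem:regret}(i), each round
contributes at most $(R+C)\ell$ to $\sum_jG_j(M_{j+1},a_j)$. Therefore
\begin{equation}\label{obsregret}
\E\sum_{j<n}G_j(M_{j+1},a_j)\le C\ell(1+\mathcal E).
\end{equation}

Next we pass from the measurement to the state. Choose a constant $C_5$ such that
$\Omega_j=\{|\gamma_{j+1}|+|\nu_{j+1}|\le C_5\}$ has probability at least $1/2$.
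This event is independent of $\Fc_j$. On
$\Omega_j\cap\{|\xi_{j+1}+\eta_{j+1}|\le\ell\}$ we have $|M_{j+1}-X_j|\le C\ell$.
By Lemma \ref{lem:regret}(i), (ii) and Markov's inequality,
\begin{equation}\label{trueregret}
\tfrac12\,\E\,G_j(X_j,a_j)\le\E\big[\one_{\Omega_j}G_j(X_j,a_j)\big]
\le C\,\E\,G_j(M_{j+1},a_j)+C\ell\,\E\chi_j .
\end{equation}

Finally, apply Lemma \ref{lem:regret}(iii) conditionally on $\Fc_j$ and sum over
$j$:
\[
\phi_0(x_0)-\E\Big[\phi_n(X_n)+\sum_{j<n}hf_h(X_j,a_j)\Big]
\le C\,\E\sum_{j<n}G_j(X_j,a_j)+C\ell\,\mathcal E .
\]
The theorem follows from \eqref{obsregret}, \eqref{trueregret} and \eqref{phi}.
\end{proof}

\section{Rate of convergence for the partially observed problem}

We return to \eqref{X}--\eqref{Y}, with $Y$ and $B$ valued in $\R^p$, under the
following observability assumption.

\medskip\noindent\textbf{(H2)} One of the following holds.
\begin{enumerate}
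\item[(a)] We have $d=rp$ and $x=(x^1,\dots,x^r)$ with $x^i\in\R^p$. The blocks of
the coefficients satisfy $b^i(x,a)=x^{i+1}$ and $\sigma^i(x,a)=0$ for $i<r$, and
$H(x)=x^1$.
\item[(b)] There is $\Psi:\R^p\to\R^d$ with $\Psi(H(x))=x$, and $H,\Psi$ have
bounded Lipschitz first derivatives. In this case we set $r=1$.
\end{enumerate}
For $r=1$, neither case restricts $b$ or $\sigma$.

A \emph{policy with step $h$} prescribes the action $a_j$, used on $[t_j,t_{j+1})$,
as a Borel function of $(Y_t)_{t\le t_j}$ and of standard Gaussian vectors
$\beta_1,\dots,\beta_j$. A \emph{realization} of the policy is a filtered
probability space on which \eqref{X}--\eqref{Y} hold with this control, such that
$(W,B)$ is a Brownian motion, $e$ is progressively measurable, and $\beta_j$ is
$\Fc_{t_j}$-measurable and independent of $\Fc_{t_j-}$. Thus $e$ may depend in any
way on the past of the state, the noises, the actions and the draws.

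\subsection{Upper bound on the loss}

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}. There is a constant $C$ such that, for every
$\eps\ge0$ and every $h=T/n\le1$ with $h^r\ge\eps$, there is a policy with step $h$
all of whose realizations satisfy
\begin{equation}\label{mainbound}
V-J(\alpha)\le C\sqrt h\,\Big(1+h^{-2r}\,\E\int_0^T|e_t|^2dt\Big).
\end{equation}
In particular, for all $\eps,\delta\ge0$ with $\eps+\delta>0$, there is a policy
such that
\[
V-J(\alpha)\le C(\eps+\delta)^{1/(2r)}
\]
in every realization with $\E\int_0^T|e_t|^2dt\le\delta^2$.
\end{theorem}

We first draw the two consequences announced in the introduction.

\begin{corollary}\label{cor:white}
Assume \textup{(H1)}, \textup{(H2)} and $e=0$. Let $V^\eps$ be the supremum of $J$
over the controls adapted to the filtration of $Y$. Then
$0\le V-V^\eps\le C\eps^{1/(2r)}$ for all $\eps>0$.
\end{corollary}

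\begin{proof}
Realize the policy of Theorem \ref{thm:main} with $(\beta_j)$ independent of
$(W,B)$. By Fubini's theorem, some deterministic value of $(\beta_j)$ does at least
as well as the average. The resulting control is adapted to $Y$.
\end{proof}

\begin{corollary}\label{cor:sep}
Assume \textup{(H1)} and let $\delta>0$. Suppose that, whatever policy it uses, the
controller has access to a progressively measurable estimate $\hat X$ with
$\E\int_0^T|\hat X_t-X_t|^2dt\le\delta^2$. Then a policy based on $\hat X$ alone
achieves $V-J(\alpha)\le C\sqrt\delta$. This policy does not depend on how $\hat X$
is produced.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $r=1$, $\eps=0$ and $Y_t=\int_0^t\hat X_s\,ds$.
\end{proof}

\begin{remark}
For $r=1$, averaging $dY$ over a window of length $\eps$ estimates the state with
root mean square error of order $\sqrt\eps$. Corollary \ref{cor:sep} would then give
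only $\eps^{1/4}$. Corollary \ref{cor:white} shows that for white noise the loss is
linear in this error. Theorem \ref{thm:lower} shows that for a general estimator the
square root cannot be avoided.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We reduce to the model of Section \ref{sec:guide}, with $\Fc_j=\Fc_{t_j}$,
$\Fc_{j+1}^-=\Fc_{t_{j+1}-}$, $X_j=X_{t_j}$ and
$\gamma_{j+1}=(W_{t_{j+1}}-W_{t_j})/\ell$. We may assume $\E\int_0^T|e_t|^2dt<\infty$.
Below, integrals without limits are over $[t_j,t_{j+1}]$, and $u_t=(t-t_j)/h$.

\smallskip\noindent\textbf{Step 1.} \emph{The state.} Equation \eqref{dX} holds with
\[
\xi_{j+1}=\int\big(b(X_t,a_j)-b_h(X_j,a_j)\big)\,dt
+\int\big(\sigma(X_t,a_j)-\sigma(X_j,a_j)\big)\,dW_t .
\]
By \eqref{moments} and \eqref{trunc}, the first integral has second moment at most
$Ch^3$. The second is conditionally centered, with second moment at most $Ch^2$.
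The running reward is treated in the same way. Hence
\begin{equation}\label{xibound}
\E[\xi_{j+1}]_j^2\le Ch^2,\qquad
\Big|J(\alpha)-\E\Big[\sum_{j<n}hf_h(X_j,a_j)+g(X_n)\Big]\Big|\le C\ell .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The measurement in case (a).} For
$1\le i\le r$, let $w_i$ be the polynomial of degree at most $r$ such that
\[
\int_0^1w_i(u)\frac{(u-1)^m}{m!}\,du=\one_{m=i-1},\qquad0\le m\le r .
\]
Set $M^i_{j+1}=h^{-i}\int w_i(u_t)\,dY_t$. For $t\in[t_j,t_{j+1}]$, Taylor's formula
reads
\[
X^1_t=\sum_{m<r}\frac{(t-t_{j+1})^m}{m!}X^{m+1}_{j+1}
-\int_t^{t_{j+1}}\frac{(t-s)^{r-1}}{(r-1)!}\,dX^r_s .
\]
By the stochastic Fubini theorem,
\begin{equation}\label{Mi}
M^i_{j+1}=X^i_{j+1}-h^{r-i}\int k_i(u_t)\,dX^r_t
+h^{-i}\int w_i(u_t)\big(e_t\,dt+\eps\,dB_t\big),
\end{equation}
where $k_i(u')=\int_0^{u'}w_i(u)\frac{(u-u')^{r-1}}{(r-1)!}\,du$ is a polynomial of
degree at most $2r$. The condition with $m=r$ gives
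\[
\int_0^1k_i(u')\,du'=-\int_0^1w_i(u)\frac{(u-1)^r}{r!}\,du=0 .
\]
This makes the lag term in \eqref{Mi} independent of $\gamma_{j+1}$ to leading
order. To see it, let $(L_m)$ be the orthonormal Legendre polynomials on $[0,1]$,
with $L_0=1$. Let $\nu_{j+1}$ collect the vectors
\[
\ell^{-1}\int L_m(u_t)\,dW_t\quad(1\le m\le2r),\qquad
\ell^{-1}\int L_m(u_t)\,dB_t\quad(0\le m\le r).
\]
Then $(\gamma_{j+1},\nu_{j+1})$ is standard Gaussian and independent of $\Fc_j$.
Since $k_i$ is orthogonal to $L_0$, we can write
\[
-h^{r-i}\sigma^r(X_j,a_j)\int k_i(u_t)\,dW_t+\eps h^{-i}\int w_i(u_t)\,dB_t
=\ell\,\big(\tau(X_j,a_j)\nu_{j+1}\big)^i .
\]
As $h\le1$ and $\eps\le h^r$, the matrix $\tau$ is bounded and Lipschitz in $x$,
uniformly in $h$ and $\eps$. So \eqref{dM} holds with
\[
\eta^i_{j+1}=-h^{r-i}\int k_i(u_t)\Big(b^r(X_t,a_j)\,dt
+\big(\sigma^r(X_t,a_j)-\sigma^r(X_j,a_j)\big)dW_t\Big)
+h^{-i}\int w_i(u_t)e_t\,dt .
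\]
By \eqref{moments} and the Cauchy--Schwarz inequality,
\begin{equation}\label{etabound}
\E|\eta_{j+1}|^2\le Ch^2+Ch^{1-2r}\,\E\int|e_t|^2dt .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{The measurement in case (b).} Take $w_1$
as above for $r=1$, that is, $w_1(u)=6u-2$. Set
$M_{j+1}=\Psi\big(h^{-1}\int w_1(u_t)\,dY_t\big)$, and write
\[
\tilde M=\frac1h\int w_1(u_t)X_t\,dt,\qquad U=\frac\eps h\int w_1(u_t)\,dB_t,\qquad
\bar e=\frac1h\int w_1(u_t)e_t\,dt .
\]
Let $\Delta=\sup_{t_j\le t\le t_{j+1}}|X_t-X_j|$. Expand $H$ at $X_j$ and $\Psi$ at
$H(X_j)$. Since $D\Psi(H(x))DH(x)=I$,
\[
\big|M_{j+1}-\tilde M-D\Psi(H(X_j))U\big|\le C\big(|\bar e|+\Delta^2+|U|^2\big).
\]
We have $\E[\Delta^4+|U|^4]\le Ch^2$, and $\tilde M$ is given by \eqref{Mi} with
$r=i=1$ and without the last integral. So \eqref{dM} and \eqref{etabound} hold
again. The only change in $\tau$ is the bounded Lipschitz factor $D\Psi(H(x))$ in
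front of the part coming from $B$.

\smallskip\noindent\textbf{Step 4.} \emph{Conclusion.} Apply the controller of
Section \ref{sec:guide} to the measurements $M_j$. By \eqref{xibound} and
\eqref{etabound},
\[
\mathcal E\le C+Ch^{-2r}\,\E\int_0^T|e_t|^2dt .
\]
Theorem \ref{thm:discrete}, Proposition \ref{prop:euler} and \eqref{xibound} give
\eqref{mainbound}.

Let $h_0=(\eps+\delta)^{1/r}$. If $h_0\le\min(1,T)/2$, take
$n=\lfloor T/h_0\rfloor$. Then $h_0\le h\le2h_0\le1$, and the second assertion
follows from \eqref{mainbound}. Otherwise it holds for any policy, because
$V-J(\alpha)\le C$ by \eqref{moments}.
\end{proof}

\begin{remark}
The same policy tolerates errors in the model. Add to the dynamics of $X^r$ (of $X$
in case (b)) a term $\bar b_t\,dt+\bar\sigma_t\,dW_t$, with $\bar b,\bar\sigma$
progressively measurable and bounded by $\sqrt h$. This adds to
$[\xi_{j+1}]_j^2$ and $\E_j|\eta_{j+1}|^2$ terms of order $h^2$, so
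\eqref{xibound}, \eqref{etabound} and \eqref{mainbound} remain true.
\end{remark}

\subsection{Optimality of the rate}

The exponent cannot be improved, even if $\sigma^r$ is nondegenerate and the
controller knows the mechanism producing $e$.

\begin{theorem}\label{thm:lower}
Let $r\ge1$ and $T>0$. There are $c,\eps_0>0$ with the following property. Whenever
$\eps,\delta\ge0$ and $0<\eps+\delta\le\eps_0$, there exist data satisfying
\textup{(H1)} with $K=2$ and \textup{(H2)(a)} with $p=1$, $x_0=0$, and a
non-anticipating error with $\E\int_0^T|e_t|^2dt\le\delta^2$ under every control,
such that
\[
V-J(\alpha)\ge c\,(\eps+\delta)^{1/(2r)}
\]
for every control adapted to the filtration generated by $Y$ and an
$\Fc_0$-measurable random element.
\end{theorem}

The random element allows any randomization by the controller.

\begin{proof}
Define $\theta,\lambda>0$ by $\theta^r=(\eps+\delta)/100$ and $\theta=24\lambda^2$,
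and let $\eps_0$ be small enough that $\theta<T$. With $W$ denoting one coordinate
of the Brownian motion, take
\[
A=[\tfrac12,2],\qquad dX^r_t=\alpha_t\,dW_t,\qquad f=0,\qquad
g(x)=\lambda\cos(x^r/\lambda).
\]

\smallskip\noindent\textbf{Step 1.} \emph{Full information.} Use the feedback
$\alpha_t=(1+\frac12\cos(X^r_t/\lambda))^{-1/2}$. Then $X^r_{\lambda^2t}/\lambda$,
taken modulo $2\pi$, is a nondegenerate diffusion on the circle whose law does not
depend on $\lambda$. Its invariant density is $(1+\frac12\cos u)/(2\pi)$, under
which the cosine has mean $1/4$. By convergence to equilibrium, $V\ge\lambda/5$ if
$\eps_0$ is small.

\smallskip\noindent\textbf{Step 2.} \emph{The last window can be hidden.} Let
\[
U_t=\one_{t>T-\theta}\int_{T-\theta}^t\frac{(t-s)^{r-1}}{(r-1)!}\,\alpha_s\,dW_s .
\]
By Taylor's formula, $X^1_t-U_t$ is $\Fc_{T-\theta}$-measurable for all $t\le T$.
Moreover
\[
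\E\int_0^TU_t^2\,dt\le2\theta^{2r}\le\max(\eps,\delta)^2/1250 .
\]
If $\delta\ge\eps$, take $e=-U$, and put $\Q=\P$, $\tilde B=B$.

If $\delta<\eps$, take $e=0$ and $\tilde B_t=B_t+\eps^{-1}\int_0^tU_s\,ds$. Each
$U_t$ is sub-Gaussian with variance parameter $4\theta^{2r-1}$, and
$4\theta^{2r}<\eps^2$. So Novikov's condition holds, by Jensen's inequality in time.
Girsanov's theorem gives a measure $\Q$ under which $(W,\tilde B)$ is a Brownian
motion, with
\[
\Ent(\P|\Q)=\frac1{2\eps^2}\,\E\int_0^TU_t^2\,dt\le\frac1{2500}.
\]
In both cases $dY_t=(X^1_t-U_t)\,dt+\eps\,d\tilde B_t$. By Pinsker's inequality,
the $\P$- and $\Q$-expectations of a variable bounded by $1$ differ by at most
$1/20$.

\smallskip\noindent\textbf{Step 3.} \emph{Partial information.} By Step 2, the whole
control is measurable with respect to
$\mathcal G=\Fc_{T-\theta}\vee\sigma(\tilde B)$. Under $\Q$, the increments of $W$
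after $T-\theta$ are independent of $\mathcal G$. So, given $\mathcal G$, the
variable $X^r_T$ is Gaussian with variance at least $\theta/4=6\lambda^2$. Hence
$|\E^\Q\cos(X^r_T/\lambda)|\le\exp(-3)<1/20$, and $J(\alpha)\le\lambda/10$. We
conclude that $V-J(\alpha)\ge\lambda/10$, which is a constant multiple of
$(\eps+\delta)^{1/(2r)}$.
\end{proof}

\begin{remark}
In this example $g$ depends on $\eps+\delta$, although its Lipschitz constant does
not. For $\delta=0$ the rate is also attained by one fixed problem. Take $A=[0,1]$,
$dX^r=dW$, $g=0$ and $f(x,a)=-\mathrm{dist}(x^r-a,\mathbb Z)$, so that $V=0$. For
$t\ge\theta$, repeat Step 2 on the window $[t-\theta,t]$. Under $\Q$, the increment
$W_t-W_{t-\theta}$ is independent of $(X^r_{t-\theta},\alpha_t)$. For $\theta\le1$
it follows that $\mathrm{dist}(X^r_t-\alpha_t,\mathbb Z)\ge\sqrt\theta/6$ with
$\Q$-probability at least $1/2$, hence with $\P$-probability at least $9/20$.
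Integrating in $t$ gives $V-V^\eps\ge c\,\eps^{1/(2r)}$ for small $\eps$.
\end{remark}

\begin{remark}
The optimality in $\delta$ refers to the mean square error integrated over time. The
error used above is concentrated in a short window. For errors that are small
uniformly in time, Theorem \ref{thm:main} still applies, but we do not claim that
its exponent is the best one.
\end{remark}

\end{document}
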